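\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mL}{\mathsf{L}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\ball}{\bar\gamma}

\begin{document}

\title[Growth orders of Mealy automata]{On the Growth Orders of Mealy Automata and Nondeterministic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20M35, 68Q70; Secondary 68Q15}
\keywords{Mealy automaton, growth function, intermediate growth order, space complexity}

\begin{abstract}
We determine which growth orders $[f]$ with $[f^2]=[f]$ are growth orders of Mealy automata. Apart from the bounded order, they are exactly those of the form $[2^{s}]$, where $s$ is non-decreasing, $s(2n)\le 2s(n)$, and $s$ is computable up to a constant factor in nondeterministic space $O(s)$. For every such $s\ge\log(n+1)$, in the whole range from polynomial to exponential growth, we construct an automaton with two states and an automaton over two letters whose growth is $2^{\Theta(s)}$. In the whole range the converse holds up to a factor $\log n$ in the exponent. As an application we find all real $\alpha$ and $\beta$ for which the growth $\exp(n^\alpha)$ or $\exp(\Theta(\log^\beta n))$ occurs.
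\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mealy automata are one of the main sources of intermediate growth. Grigorchuk's first group \cite{Gri} is generated by an automaton, and its growth exponent $0.767\ldots$ was determined by Erschler and Zheng \cite{EZ}. Non-invertible automata allow smaller growth. Bartholdi, Reznykov and Sushchansky \cite{BRS} studied an automaton of growth order $[\exp\sqrt n]$, and Bartholdi and Reznykov \cite{BR} one of polynomial growth of irrational degree. Our starting point is the following result of Reznykov and Sushchansky, which we quote in logarithmic form.

\begin{theorem}[\cite{RS}]\label{th:RS}
For every $m\ge2$ there is a $3$-state Mealy automaton $J_m$ over $m$ letters such that
\[
\log\gamma_{J_m}(n)=(1+o(1))\frac{(\log n)^2}{2\log m}.
\]
\end{theorem}

They offered these automata as evidence for the hypothesis that the growth orders of Mealy automata fill the space between polynomial and exponential growth. There are only countably many automata, so a precise form of the hypothesis has to say which orders occur.

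For arbitrary finitely generated semigroups this question was answered by Bell and Zelmanov \cite{BZ}, after a realization theorem of Smoktunowicz and Bartholdi \cite{SB}. Their conditions are inequalities between values of the function, and their semigroups need not have a finite description. For Mealy automata we know of no earlier necessary and sufficient condition.

We give such a condition for all growth orders that are unchanged by squaring. This range contains every $[\exp(n^\alpha)]$, reaches up to exponential growth, and includes oscillating functions. The condition is that the logarithm $s$ of the growth function be computable in nondeterministic space $O(s)$. Our construction works for all $s$ between $\log n$ and $n$, and needs only two states or only two letters. In the scale $\log\gamma\asymp(\log n)^\beta$, where Theorem~\ref{th:RS} gives $\beta=2$, we find all possible exponents. For general functions outside the stated range, our necessary and sufficient conditions differ by a factor $\log n$ in the exponent.

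Several ideas come from earlier work. Machine computations were encoded in Mealy automata by Gillibert \cite{Gil} and by D'Angeli, Rodaro and W\"achter \cite{DRW}. For growth one must also count all the words that encode no sensible computation. To control them we adapt the recursive calls that Hooper \cite{Hoo} introduced for the immortality problem. The reduction to two states uses cascades, as in Krohn--Rhodes theory \cite{KR}. Klimann, Mairesse and Picantin \cite{KMP} computed growth functions by repeated minimization, and our necessary condition comes from a version of this method that saves space. The description of exponents by their complexity is analogous to the results of Sapir, Birget and Rips \cite{SBR} on Dehn functions.

The results are stated in the three subsections of Section~\ref{sect:main}. After the preliminaries in Section~\ref{sect:prelim}, they are proved in Sections~\ref{sect:construction}, \ref{sect:complexity} and~\ref{sect:orders}. Section~\ref{sect:final} discusses what remains open.

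\section{Main results}\label{sect:main}

Logarithms are to base $2$. We write $f\asymp g$ if $f/g$ lies between two positive constants for all large arguments. For a Mealy automaton $A$, let $\gamma_A(n)$ be the number of transformations that are products of $n$ states, and let $\ball_A(n)$ be the number that are products of at most $n$ states. Growth orders and the relations $\preceq$, $\sim$ are recalled in Section~\ref{sect:prelim}.

\begin{definition}
A real function $s$ on the positive integers is \emph{admissible} if it is non-decreasing and
\[
s(n)\ge\log(n+1),\qquad s(2n)\le2s(n)\qquad(n\ge1).
\]
It is \emph{constructible} if some sequence of positive integers $a_k\asymp s(2^k)$ is computable in nondeterministic space $O(a_k)$.
\end{definition}

Admissibility expresses only the obvious restrictions: $\log\ball_A$ is admissible whenever $A$ generates an infinite semigroup.

\subsection{Automata of prescribed growth}

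\begin{theorem}\label{th:realization}
Let $s$ be admissible and constructible. There are a Mealy automaton $B$ with two states and a Mealy automaton $B'$ over two letters such that
\[
\log\gamma_B\asymp\log\gamma_{B'}\asymp s.
\]
\end{theorem}

For example, two states suffice for growth $n^{\Theta(\log\log n)}$, $n^{\Theta(\log^*n)}$ and $2^{\Theta(n/\log^*n)}$. The first two are intermediate and smaller than the growth of every $J_m$. The number two is optimal in both statements, since an automaton with one state or one letter generates a finite semigroup.

\subsection{Complexity of growth functions}

\begin{theorem}\label{th:complexity}
For every Mealy automaton $A$, the sequence $\gamma_A(2^k)$ is computable in nondeterministic space
\[
O\Bigl(\sum_{j=0}^k\log\bigl(2\gamma_A(2^j)\bigr)\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:converse}
If $A$ generates an infinite semigroup, then there are an admissible constructible function $s$ and a constant $C$ such that
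\[
\log\ball_A(n)\le s(n)\le C\log n\cdot\log\ball_A(n)\qquad(n\ge2).
\]
If $\ball_A^{\,2}\preceq\ball_A$, one can take $s\asymp\log\ball_A$.
\end{corollary}

\subsection{Growth orders of Mealy automata}

\begin{theorem}\label{th:orders}
Let $f$ be an unbounded non-decreasing function with $f^2\preceq f$. The following are equivalent.
\begin{enumerate}
\item $[f]$ is the growth order of a Mealy automaton.
\item $[f]$ is the growth order of a Mealy automaton with two states.
\item $[f]$ is the growth order of a Mealy automaton over two letters.
\item $[f]=[2^s]$ for an admissible constructible function $s$.
\end{enumerate}
\end{theorem}

Let $\mathcal E$ be the set of real numbers $\theta$ for which a deterministic Turing machine, given $t$, finds a rational number within $1/t$ of $\theta$ in space $2^{O(t)}$. It contains all real algebraic numbers. By the usual diagonal argument over space-bounded machines, every interval contains computable numbers outside $\mathcal E$.

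\begin{corollary}\label{cor:exponents}
Let $0<\alpha\le1$ and $\beta\ge1$.
\begin{enumerate}
\item There is a Mealy automaton of growth order $[\exp(n^\alpha)]$ if and only if $\alpha\in\mathcal E$.
\item There is a Mealy automaton $A$ with $\log\gamma_A(n)\asymp(\log n)^\beta$ if and only if $\beta\in\mathcal E$.
\end{enumerate}
In both cases the automaton can be chosen with two states, or over two letters.
\end{corollary}

\section{Preliminaries}\label{sect:prelim}

\subsection{Growth functions}

For positive functions on the positive integers, $f\preceq g$ means that there are positive integers $C_1,C_2$ with $f(n)\le C_1g(C_2n)$ for all large $n$. We write $f\sim g$ if $f\preceq g\preceq f$. The class $[f]$ of $f$ is its \emph{growth order}. The property $f^2\preceq f$ depends only on $[f]$.

\begin{lemma}\label{lem:stable}
Let $f$ be unbounded and non-decreasing, with $f^2\preceq f$. There is a power of two $D$ such that $\log f(Dn)\ge2\log f(n)$ for large $n$. In particular $f(n)\ge n$ for large $n$. Moreover, $\log g\asymp\log f$ implies $g\sim f$.
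\end{lemma}

\begin{proof}
Since $f\to\infty$, the inequality $f(n)^2\le C_1f(C_2n)$ gives $\log f(C_2n)\ge\frac32\log f(n)$ for large $n$. Any power of two $D\ge C_2^2$ will do. By iteration, $\log f(n)$ eventually exceeds a positive power of $n$. If $2^{-i}\log f\le\log g\le2^i\log f$ eventually, then $g(n)\le f(D^in)$ and $f(n)\le g(D^in)$ for large $n$.
\end{proof}

An admissible function satisfies
\begin{equation}\label{eq:concave}
s(n)\le\frac{2n}{x}\,s(x)\qquad(1\le x\le n),
\end{equation}
as one sees by choosing $j$ with $n\le2^jx<2n$.

\subsection{Mealy automata}

A \emph{Mealy automaton} $A=(X,Q,\pi,\lambda)$ has a finite alphabet $X$, a finite set of states $Q$, a transition function $\pi\colon X\times Q\to Q$ and an output function $\lambda\colon X\times Q\to X$. We view a word $q_1\dots q_n\in Q^n$ as a chain. In one \emph{step}, a letter $x_0$ enters at the left, each $q_i$ passes on $x_i=\lambda(x_{i-1},q_i)$ and becomes $\pi(x_{i-1},q_i)$, and $x_n$ is the output. Thus the word defines a transformation of $X^*$.

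The number $\gamma_A(n)$ of these transformations is the number of states of the minimal automaton $A^{(n)}$ equivalent to the $n$-th power of $A$. The growth order of $A$ is $[\gamma_A]$. We have $\gamma_A(m+n)\le\gamma_A(m)\gamma_A(n)$.

In $\ball_A$ we include the empty product, so $\ball_A$ is the growth function of $A$ with an identity state adjoined. If $A$ generates an infinite semigroup, then $\ball_A$ is strictly increasing and $\ball_A(n)\ge n+1$.

\begin{lemma}\label{lem:ball}
If $f$ is non-decreasing, $nf(n)\preceq f(n)$ and $\gamma_A\sim f$, then $\ball_A\sim f$.
\end{lemma}

\begin{proof}
For some $C$ we have $\gamma_A(n)\le\ball_A(n)\le1+\sum_{m=1}^n\gamma_A(m)=O(nf(Cn))$.
\end{proof}

\subsection{Turing machines}

A nondeterministic machine \emph{computes} a value if at least one branch accepts and every accepting branch returns that value. Space bounds apply to all branches. We use two classical theorems. By the theorem of Immerman \cite{Imm} and Szelepcs\'enyi \cite{Sze}, both reachability and non-reachability in a directed graph with $N$ vertices can be verified in nondeterministic space $O(\log N)$. By Savitch's theorem \cite{Sav}, nondeterministic space $S$, at least logarithmic in the input length, can be simulated in deterministic space $O(S^2)$.

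A \emph{run} of a one-tape machine is a finite sequence of consecutive configurations. Its first configuration is arbitrary: no condition is put on the state or on the tape.

\begin{lemma}\label{lem:normal}
If $s$ is admissible and constructible, there is an admissible function $s'\asymp s$ of the form $s'(n)=a'_{\lceil\log n\rceil}$, where the integers $a'_k$ are computable in nondeterministic space $O(a'_k)$.
\end{lemma}

\begin{proof}
Multiplying the given sequence by an integer, assume $s(2^k)\le a_k\le Cs(2^k)$ for all $k\ge0$. Put $a'_0=a_0$ and
\[
a'_{k+1}=\min\bigl(2a'_k,\max(a'_k,a_{k+1})\bigr).
\]
Then $a'_k\le a'_{k+1}\le2a'_k$, and $s(2^k)\le a'_k\le Cs(2^k)$ by induction. Computing the terms in turn takes space $O(s(2^k))$.
\end{proof}

\section{Automata of prescribed growth}\label{sect:construction}

Fix an admissible constructible $s$. By Lemma~\ref{lem:normal} we may assume that $s(n)=a_{\lceil\log n\rceil}$, where the integers $a_k$ are computable in nondeterministic space $O(a_k)$. Constants in this section may depend on $s$.

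We build a Turing machine that can see only $O(s(n))$ bits of information on $n$ cells, whatever its first configuration is, and that sees $s(n)$ bits on suitable tapes of length $O(n)$. We then turn it into a Mealy automaton.

\subsection{Light words}

For a non-empty binary word $u=u_1\dots u_m$ put $\|u\|=d_1+\dots+d_m$, where $d_1=1$ and, for $i\ge2$,
\begin{equation}\label{eq:spacing}
d_i=\begin{cases}1&\text{if }u_i=0,\\2d_{i-1}&\text{if }u_i=1.\end{cases}
\end{equation}
The numbers $d_i$ will be distances between the cells that carry information. Call $u$ \emph{light} if $|u|\le5s(\|u\|)$.

\begin{lemma}\label{lem:linear}
The set of light words is accepted in nondeterministic linear space.
\end{lemma}

\begin{proof}
Let $m=|u|$. The number $\|u\|<2^m$ is computable in space $O(m)$. The word is light if and only if $5a_k\ge m$ for some $k\le\lceil\log\|u\|\rceil$. For the least such $k$ we have $a_k\le\max(a_0,m)$, because $a_k\le2a_{k-1}$ when $k\geq1$. So it suffices to guess $k$ and attempt to compute $a_k$ within $O(m)$ cells.
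\end{proof}

\begin{lemma}\label{lem:light}
For every $n$ there is a word $u$ beginning with $0$ such that $|u|=s(n)$, $\|u\|\le2s(1)n$, and all non-empty factors of $u$ are light.
\end{lemma}

\begin{proof}
The numbers $\rho_h=(2^h-1)/h$ increase from $\rho_1=1$ to infinity, and $\rho_{h+1}\le2\rho_h$. Take the least $h$ with $\rho_h\ge n/s(n)$. Let $u$ be the prefix of length $s(n)$ of the periodic word with blocks $01^{h-1}$. Then
\[
\|u\|\le\rho_hs(n)\le\max(s(n),2n)\le2s(1)n.
\]

Let $v$ be a factor of length $l\ge1$. If $l\le4h$, then $v$ meets at most five blocks, so it has $l'\ge l/5$ consecutive letters in one block. Hence $\|v\|\ge2^{l'}-1$ and $s(\|v\|)\ge l/5$.

If $l>4h$, then $v$ contains at least $l/(2h)$ complete blocks, so $\|v\|\ge\rho_hl/2\ge ln/(2s(n))$. When $\|v\|\le n$, inequality \eqref{eq:concave} gives $s(\|v\|)\ge l/4$. When $\|v\|>n$, we have $s(\|v\|)\ge s(n)\ge l$.
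\end{proof}

\subsection{The machine $V$}

Each cell of the tape of $V$ holds a read-only bit and a work symbol. A work symbol is either the blank $\square$ or a \emph{mark}. An interval \emph{carries} the word formed by its bits.

\begin{proposition}\label{prop:V}
There are a nondeterministic one-tape machine $V$, a state $q_0$ and a constant $C$ with the following properties.
\begin{enumerate}
\item If a run visits $N>C$ cells, then some interval of at least $N/C$ visited cells, containing neither extreme visited cell, carries a light word.
\item Suppose that a blank interval between two marks carries a word all of whose non-empty factors are light. Started in $q_0$ on the left mark, $V$ can reach the right mark without going outside the two marks.
\end{enumerate}
\end{proposition}

Following Hooper's idea, we allow the machine to cross a long blank interval only by a recursive call. The call will test the word carried by the interval.

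The program has two kinds of instructions, both of which halt unless the head starts on a mark. A \emph{local operation} takes a bounded number of steps, and halts if one of its checks fails. A \emph{jump} is meant to take the head to the nearest mark on the right, or on the left. Each jump instruction has its own label $q$. The marks are two brackets $\langle$ and $\rangle$, an anchor $\#_q$ for each label, and finitely many data symbols.

A right jump with label $q$ is executed by choosing one of two local operations. The first walks over at most two blanks onto a mark, which completes the jump. The second, \emph{opening}, checks that the next three cells are blank, writes $\langle\,\#_q\,\rangle$ in them, and enters the \emph{right routine} with the head on the anchor.

The right routine has three \emph{active marks} $\mL,\mM,\mR$, in this order, separated only by blanks. The head goes round $\mM,\mL,\mM,\mR,\mM,\dots$ by jumps. At each stop it performs one local operation, which may do nothing. The finite control records which active mark is scanned; this also defines the active marks in an arbitrary configuration. There are three successive phases.

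\smallskip
\emph{Phase 1} ($\mL$ is fixed). At $\mM$ or $\mR$, the mark may be moved one cell to the right if that cell is blank. At $\mR$, if the next cell holds a mark, the routine may pass to Phase~2.

\emph{Phase 2} ($\mM$ is fixed). At $\mL$, a \emph{push} writes a data symbol in the next cell on the right, which must be blank, and makes it the new $\mL$. A \emph{pop} checks that $\mL$ is a data symbol and that its left neighbour is a mark, erases $\mL$, and makes that neighbour the new $\mL$. Pushes and pops at $\mR$ are symmetric. With these two stacks the routine runs the test of Lemma~\ref{lem:test} below. If the test accepts, Phase~3 begins.

\emph{Phase 3} ($\mR$ is fixed). At $\mL$ or $\mM$, the mark may be moved one cell to the right if that cell is blank. At $\mR$ the routine may perform a \emph{closing}. It checks that the three cells ending at $\mR$ read $\langle\,\#_q\,\rangle$, where $q$ labels a right jump, and that the next cell holds a mark. It then erases the three cells, steps onto that mark, and resumes the program after the instruction $q$.
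\smallskip

Left jumps and the left routine are defined symmetrically, with the same Phase~2. The return label is kept only in the anchor. So there are just two routines and finitely many labels, and $V$ is a finite machine.

\begin{lemma}\label{lem:test}
The test can be chosen as follows. Suppose that jumps have their intended effect and that Phase~2 starts on an interval $\langle\,\square^a\,\#_q\,\square^b\,\rangle$ carrying $u$. If the test accepts, then $u$ is light and the interval is restored. If $u$ is light and $|a-b|\le1$, then the test can accept.
\end{lemma}

\begin{proof}
The stacks have capacities $a$ and $b$, and the program can see when a stack is empty or full. It fills the left stack with dummy symbols, reading the bits on the way and recording them on the right stack. It removes the dummies, transfers the record to the left stack, and reads the right half in the same way. It also records the bits under the three original marks. Now it has a copy of $u$, in a known order. It simulates the machine of Lemma~\ref{lem:linear}, using the stacks as the two halves of a tape, and empties the stacks before accepting.

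An overflow halts the program, so acceptance is always correct. Let a data symbol pack $K$ symbols of the record or of the simulated tape, with incomplete packets kept in the finite control. If $|a-b|\le1$, then $|u|\le2\min(a,b)+4$, so for a large fixed $K$ the capacities suffice.
\end{proof}

In a run, match openings and closings like parentheses. A jump that starts with an opening is \emph{completed} by the matching closing.

\begin{lemma}\label{lem:jump}
Suppose that a jump begins during a run, and let $G$ be the blank interval between its initial mark and its target mark.
\begin{enumerate}
\item Until the jump is completed, the head stays in $G$ or on these two marks, and only cells of $G$ are changed.
\item If the jump is completed, it has its intended effect and the tape is restored. Moreover $|G|\le2$ or $G$ carries a light word.
\item If all non-empty subintervals of $G$ carry light words, the jump can be completed.
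\end{enumerate}
\end{lemma}

\begin{proof}
Consider a right jump. For (1) and (2) we may assume that it starts with an opening, and we use induction on the number of steps spent in the jump. By induction, the completed jumps of the routine have their intended effect, and an uncompleted one stays between two active marks. In Phase~1 the mark $\mL$ is on the first cell of $G$. The mark $\mR$ stays in $G$, and is on its last cell when the phase ends. Phase~2 cannot erase the brackets, and Lemma~\ref{lem:test} applies to the word carried by $G$. Phase~3 and the closing erase the three marks and recover the original label. This proves (1) and (2).

For (3) use induction on $|G|$. If $|G|\le2$, walk across. Otherwise open, move $\mR$ to the end of $G$ and $\mM$ to its middle, pass the test, move $\mM$ and $\mL$ up to $\mR$, and close. All inner jumps cross shorter subintervals of $G$.
\end{proof}

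\begin{proof}[Proof of Proposition~\ref{prop:V}]
Part (2) follows from Lemma~\ref{lem:jump}, with $q_0$ the first state of any right jump.

For (1), fill the unvisited cells with marks. This does not affect the run, and it ensures that active marks and targets of jumps exist. Discard incomplete local operations at the two ends of the run, losing $O(1)$ visited cells. Let $m$ be the maximum of $2$ and the lengths of the intervals crossed by jumps that are both begun and completed in the run. By Lemma~\ref{lem:jump}(2), it suffices to show $N=O(m)$.

Let $c_1,\dots,c_t$ be the closings that match no opening in the run. Cut the run just after each of them, into pieces $\tau_0,\dots,\tau_t$. Each piece is part of an execution of one routine. It consists of local operations and completed jumps, except that $\tau_t$ may end with an uncompleted jump.

\emph{Each piece visits $O(m)$ cells.} First consider part of an execution of one routine in which all jumps are completed. In each phase one active mark is fixed, and the head stops there at least once in every four jumps. A jump and the following local operation stay within distance $O(m)$ of their starting point. There are three phases, so $O(m)$ cells are visited. An uncompleted jump consists of an opening, such a partial execution, and possibly one further uncompleted jump. By Lemma~\ref{lem:jump}(1), the latter stays between two marks written during or after that opening. So an uncompleted jump also visits $O(m)$ cells.

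\emph{The pieces do not drift.} We may assume $t\ge2$. Let $G_i$ be the maximal blank interval, just after $c_i$, that contains the three erased cells. The head is then on a mark bounding $G_i$, and the program resumes after a jump in the direction of the closing. Hence both marks bounding $G_i$ are active at the start of $\tau_i$. Let $H_i\supseteq G_i$ be the interval strictly between $\mL$ and $\mR$ at that time. We claim that
\begin{equation}\label{eq:nested}
H_i\subseteq G_{i+1},\qquad|H_i|=O(m)\qquad(1\le i<t).
\end{equation}

During Phase~1 the interval between $\mL$ and $\mR$ can only grow. Next consider the part of $\tau_i$ in Phase~2, if there is one. The cells other than $\mM$ that are strictly between $\mL$ and $\mR$ at its beginning hold blanks or data symbols throughout this part. At its end $\mL$ and $\mR$ are brackets, since Phase~3 does not change their symbols and $c_{i+1}$ checks them. So the interval between them at the end contains the interval at the beginning. Finally, Phase~3 and the closing leave all cells from $\mL$ to $\mR$ blank. This proves the inclusion. An active mark is moved or replaced only when the head stops on it, and a closing visits all three active marks. So $\tau_i$ visits the initial cells of both $\mL$ and $\mR$, which gives $|H_i|=O(m)$.

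By \eqref{eq:nested}, we have $G_1\subseteq\dots\subseteq G_{t-1}$ and $|G_{t-1}|=O(m)$. Each of $\tau_0,\dots,\tau_{t-1}$ visits a cell in or next to $G_{t-1}$, and $\tau_t$ starts where $\tau_{t-1}$ ends. Hence $N=O(m)$.
\end{proof}

\subsection{The machine $W$}

The machine $W$ simulates $V$ on a diluted tape. Each cell is permanently a \emph{site} or a \emph{filler}. A site holds the bit and the work symbol of a cell of $V$, and one further read-only bit, the \emph{free bit}, which $W$ ignores. A filler holds none of these. Any cell may also hold pebbles of two kinds.

Number the sites from left to right. Let $u_i$ be the bit of $V$ at site $i$, and $d_i$ the distance from site $i$ to site $i+1$. Call site $i$ \emph{regular} if \eqref{eq:spacing} holds for it.

A step of $V$ at site $i$ is simulated by the following \emph{cycle}. The machine sweeps from site $i-1$ to site $i+1$, and halts if it meets a pebble. It then checks that site $i$ is regular, and halts otherwise. When $u_i=1$, it does so by putting pebbles on sites $i-1$ and $i$ and advancing them alternately, the first by one cell and the second by two. Finally it removes the pebbles, performs the step of $V$, and walks to the new site.

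We arrange that the head moves at every step. The finite control records whether the head is on site $i-1$, $i$ or $i+1$, or between two of them. It halts if this disagrees with the type of the scanned cell, and never leaves this range. So even a cycle entered in an arbitrary configuration meets at most three sites.

\begin{lemma}\label{lem:sparse}
There is a constant $C'\ge1$ such that, for every run of $W$ inside a segment of $n$ cells, the visited interval has at most $C's(n)$ sites, of which at most $C'$ are not regular within that interval.
\end{lemma}

\begin{proof}
The complete cycles simulate a run of $V$, which visits $N$ cells, say. The run of $W$ meets $N+O(1)$ sites. The machine $V$ makes a step from every non-extreme visited cell, so all the corresponding sites are regular. If $N>C$, Proposition~\ref{prop:V} gives a light word $u$ on consecutive regular sites, with $|u|\ge N/C$. The actual distances at these sites are at least the numbers used to define $\|u\|$. Hence $\|u\|\le n$ and $N\le5Cs(n)$.
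\end{proof}

Call a tape segment of length at most $n$ \emph{$n$-sparse} if it satisfies the conclusion of the lemma. This depends only on the read-only data. Apart from the head and pebbles, such a segment is determined by its length, the position of its first site, the contents of its sites, the set of irregular sites, and the distances $d_i$ at those sites. So the number of $n$-sparse segments without head or pebbles is at most
\begin{equation}\label{eq:count}
n^{O(1)}2^{O(s(n))}=2^{O(s(n))}.
\end{equation}

\subsection{The automaton $A$}

Let $\Sigma$ be the alphabet in which configurations of $W$ are written. A symbol specifies the full contents of a cell, whether the head is there, and if so its state. The steps of $W$ are given by finitely many \emph{rules} $xy\to x'y'$ over $\Sigma$. In each rule the head passes from one of the two cells to the other, and each cell keeps its read-only data.

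The states and letters of $A$ are, respectively, the tuples
\[
(\iota,\kappa,a,\varphi)\qquad\text{and}\qquad(\omega,c,t_1,t_2,t_3,t_4,e).
\]
Here $a\in\Sigma$, the \emph{operation} $\omega$ is a rule or the symbol $\mathrm{shift}$, and all other entries are bits. A state may hold four kinds of \emph{tokens}, numbered $1$ to $4$: the cursor (when $\kappa=1$), the head, and the two pebbles. Fix a letter $\bot$ with $e=1$.

A state with $\iota=1$ copies its input and does not change. Thus $\gamma_A=\ball_A$. A state with $\iota=0$ acts as follows, all conditions referring to its old value.
\begin{itemize}
\item If $\omega=\mathrm{shift}$, then $\kappa$ is replaced by $c$.
\item Let $\omega$ be $xy\to x'y'$. If $\kappa=1$, the state \emph{expects} $a=x$, and replaces $a$ by $x'$ in any case. If $\kappa=0$ and $c=1$, it expects $a=y$, and replaces $a$ by $y'$ in any case.
\item An \emph{error} occurs if $\varphi=1$, or $e=1$, or $c>t_1$, or the state holds token $i$ while $t_i=1$, or an expectation is false. Put $e'=1$ if there is an error and $e'=0$ otherwise. The bit $\varphi$ is replaced by $e'$.
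\item If $\varphi=1$, the output is $\bot$. Otherwise it is $(\omega,\kappa,t'_1,\dots,t'_4,e')$, where $t'_i=1$ exactly when $t_i=1$ or the state holds token $i$.
\end{itemize}

\begin{proposition}\label{prop:A}
We have $\log\gamma_A\asymp s$.
\end{proposition}

\begin{proof}
Consider a word $w$ of $n\ge1$ states with $\iota=0$. Say that a step \emph{succeeds} if its output has $e=0$; equivalently, no error occurs in the chain. After a failed step the last state has $\varphi=1$, so all later outputs are $\bot$. Call a word \emph{proper} if all its bits $\varphi$ are zero and each token occurs at most once. A step can succeed only on a proper word. Hence improper words define boundedly many transformations.

A successful step has one of the following effects on the $\Sigma$-entries:
\begin{itemize}
\item no entry is examined or changed;
\item a rule is correctly applied at the cursor and the next position;
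\item a \emph{half rule} is correctly applied, either $x\to x'$ at position $n$ or $y\to y'$ at position $1$.
\end{itemize}
Indeed, a successful input with $c=1$ has $t_1=1$, so in that case the word contains no cursor.

\emph{Upper bound.} For proper $w$, let $U(w)$ consist of $1$, $n$, and all positions that hold the head in $w$ or in a word obtained from $w$ by successful steps. Such steps test expectations and change $\Sigma$-entries only in $U(w)$.

Suppose that proper words $w,w'$ of length $n$ have the same set $U$, the same $\Sigma$-entries on $U$, and the same positions of tokens. We show that they define the same transformation. Feed them the same input, and assume that all steps so far succeeded and that the current words agree in their tokens and on $U$. In the next step the outputs agree except possibly in $e$, and expectations are tested at the same positions. If the step succeeds for one word, these positions lie in $U$. It then succeeds for the other word too, and the agreement persists. If it fails for both, the outputs agree now and are $\bot$ afterwards.

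It remains to count these data. Let $P$ consist of $1$, $n$, and the position of the head in $w$, if any. Take $z\in U(w)\setminus P$ and a shortest sequence of successful steps that brings a head to $z$. Its last step applies a full rule. Consider the steps after the last half rule, or all steps if there is no half rule. Before each of them the word is proper, so their effect is a run of $W$ with a single head. This run starts in $P$. Indeed, a half rule either puts a head at $1$ or $n$, or removes the only head, and in the latter case no full rule could follow.

Thus $z$ lies in an interval contained in $U(w)$ that meets $P$ and is the visited interval of a run of $W$. Successful steps preserve the read-only data, so by Lemma~\ref{lem:sparse} the word $w$ is $n$-sparse on this interval. For each point of $P$ choose, among such intervals through it, one that extends farthest left and one that extends farthest right. Then $U(w)$ is the union of $P$ and at most six intervals on which $w$ is $n$-sparse. The positions of these intervals and of the tokens, together with the state of the head, can be chosen in $O(n^{O(1)})$ ways. By \eqref{eq:count}, the words $w$ define $2^{O(s(n))}$ transformations. Summing over all lengths up to $n$ gives $\gamma_A(n)\le2^{O(s(n))}$.

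\emph{Lower bound.} Take $u$ from Lemma~\ref{lem:light}. Lay out sites with bits $00u00$ at the distances \eqref{eq:spacing}, on a segment of $\|u\|+4$ cells. Put blanks on the sites of $u$ and marks on the other four sites. Put the head on the second site, ready to simulate $V$ from $q_0$. Use no pebbles or cursor, and let all bits $\iota,\varphi$ be zero. Varying the free bits on the sites of $u$ gives $2^{s(n)}$ words.

For each such word $w$, Proposition~\ref{prop:V}(2) gives a run of $W$ inside the segment that visits all sites of $u$. This run can be carried out by successful steps. Before each rule, shift any old cursor out of the word, introduce a new one by a shift with $c=t_1=1$, and shift it to the required position; all other input bits are zero. The rules specify the free bits of the cells involved. So this input fails at some step for each of the other words. Hence $\gamma_A(2s(1)n+4)\ge2^{s(n)}$. Since $\gamma_A$ is non-decreasing, \eqref{eq:concave} completes the proof.
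\end{proof}

\subsection{Two states and two letters}

Call an automaton \emph{state-triangular} if $Q=\{0,1\}^r$ and the $i$-th bit of $\pi(x,q)$ depends only on $x$ and the first $i$ bits of $q$. Call it \emph{letter-triangular} if $X=\{0,1\}^r$ and the $i$-th bit of $\lambda(x,q)$ depends only on $q$ and the first $i$ bits of $x$.

Both reductions use the pattern
\[
T=T_0\dots T_{\ell-1}=110(*0)^r,\qquad\ell=2r+3,
\]
with indices taken modulo $\ell$. A binary word $b_1\dots b_n$ \emph{fits} $j$ if $b_i=T_{j+i-1}$ whenever the latter is not a star. In such a word, $11$ starts exactly at the positions $i<n$ with $j+i-1\equiv0$. Hence a word of length at least $\ell+1$ fits at most one index. A word containing $0^\ell$ fits none. Let $Y_j$, for $0\le j<\ell$, be the set of binary words whose length is the number of stars in $T_0\dots T_{j-1}$. In particular $Y_0=\{\varepsilon\}$.

\begin{lemma}\label{lem:states}
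If $A$ is state-triangular and $\gamma_A$ is non-decreasing, there is a two-state automaton $B$ such that
\[
2^{-\ell}\gamma_A(\lceil n/\ell\rceil)\le\gamma_B(n)\le1+4^\ell\gamma_A(n)\qquad(n\ge2\ell+1).
\]
\end{lemma}

\begin{proof}
The states of $B$ are $0$ and $1$. Its letters are a new symbol $\dagger$ and the triples $(j,x,y)$ with $x\in X$ and $y\in Y_j$. On $\dagger$, each state outputs $\dagger$ and becomes $0$. On $(j,x,y)$, the state $b$ acts as follows.
\begin{itemize}
\item If $T_j$ is the $i$-th star, it outputs $(j+1,x,yb)$ and becomes the $i$-th bit of $\pi(x,q)$, where $q$ is any state beginning with $yb$.
\item If $T_j=b$, it does not change and outputs $(j+1,x,y)$, except that for $j=\ell-1$ it outputs $(0,\lambda(x,y),\varepsilon)$.
\item If $T_j=1-b$, it does not change and outputs $\dagger$.
\end{itemize}
For $q\in Q$, let $\hat q$ be $T$ with its stars replaced by the bits of $q$. The chain $\hat q$ acts on the letters $(0,x,\varepsilon)$ as $q$ acts on the letters $x$. So $\gamma_B(\ell m)\ge\gamma_A(m)$, and the lower bound follows from $\gamma_B(n+1)\le2\gamma_B(n)$.

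Let $|w|=n\ge2\ell+1$. Suppose that $w$ receives $\dagger$, or a letter whose index $j$ it does not fit. Then the output is $\dagger$, and we claim that the new word fits no index. This is clear for $\dagger$. Otherwise let $p$ be the first mismatch. The step keeps this mismatch and puts zeros after it. If $p\le\ell+1$, the new word ends with $0^\ell$. If $p>\ell+1$, its first $\ell+1$ bits fit only $j$, and the whole word does not fit $j$. This proves the claim, and all later outputs are therefore $\dagger$.

So all words that fit no index define the same transformation. A word that fits $j$ has the form $v\hat q_1\dots\hat q_mv'$, where $|v|,|v'|<\ell$ and $j+|v|\equiv0$. It keeps this form while it receives letters of index $j$, and outputs only $\dagger$ from the first other letter on. Its transformation is thus determined by $v$, $v'$ and the transformation of $q_1\dots q_m$. This gives the upper bound.
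\end{proof}

\begin{remark}
In $J_m$, a non-identity state either stays unchanged or becomes the identity state, according to the input letter. With its identity state duplicated, $J_m$ is therefore state-triangular. So the exact growth order of each $J_m$ is also attained with two states.
\end{remark}

\begin{lemma}\label{lem:letters}
If $A$ is letter-triangular, there are an automaton $B'$ over $\{0,1\}$ and a constant $C$ such that $\gamma_A(n)\le\gamma_{B'}(n)\le C\gamma_A(n)^C$.
\end{lemma}

\begin{proof}
The states of $B'$ are a sink $z$, which always outputs $0$, and the triples $(j,q,y)$ with $q\in Q$ and $y\in Y_j$. On the bit $b$, a triple acts as follows.
\begin{itemize}
\item If $T_j$ is the $i$-th star, it outputs the $i$-th bit of $\lambda(x,q)$, where $x$ is any letter beginning with $yb$, and becomes $(j+1,q,yb)$.
\item If $T_j=b$, it outputs $b$ and becomes $(j+1,q,y)$, except that for $j=\ell-1$ it becomes $(0,\pi(y,q),\varepsilon)$.
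\item If $T_j=1-b$, it outputs $b$ and becomes $z$.
\end{itemize}
In a chain of triples with a common index, all states become $z$ together at the first input bit that violates the pattern. Until then, the chain $(0,q_1,\varepsilon)\dots(0,q_n,\varepsilon)$ acts on the star positions as $q_1\dots q_n$ does. So the chains of common index $0$ define exactly $\gamma_A(n)$ transformations.

A chain of common index $j\ne0$ becomes a chain of common index $0$, or $z^n$, after $\ell-j$ steps. Its transformation is determined by its outputs on the inputs of length $\ell-j$ and by the transformations then reached. This gives $O\bigl((\gamma_A(n)+1)^{2^\ell}\bigr)$ possibilities.

A chain ending in $z$ outputs only zeros. In any remaining chain, the longest suffix of triples with a common index $j$ is preceded by $z$ or by a triple of index $j'\ne j$. Either the first $\ell+1$ outputs of this preceding state fit $j'$, or its next $\ell$ outputs are zeros. In both cases its first $2\ell+1$ outputs do not fit $j$. So the chain outputs only zeros after $2\ell+1$ steps. There are boundedly many such transformations.
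\end{proof}

\subsection{Proof of Theorem~\ref{th:realization}}

Take the automaton $A$ of Proposition~\ref{prop:A}. List its operations with repetitions, so that they are indexed by the binary words of some fixed length. Encode $\Sigma$ by a surjection from binary words of a fixed length, and let writing a symbol mean writing a fixed code for it. The proof of Proposition~\ref{prop:A} is unaffected.

With the order $(\iota,\kappa,a,\varphi)$, the automaton is state-triangular. Indeed, $\iota$ never changes, and the new value of $\kappa$ or of a bit of $a$ depends only on the input, on $\iota$ and $\kappa$, and on its own old value. With the order $(\omega,c,t_1,\dots,t_4,e)$, it is letter-triangular, since each output bit except the last depends only on the state and the corresponding input bit. Now Lemmas~\ref{lem:states} and~\ref{lem:letters}, together with \eqref{eq:concave}, give $\log\gamma_B\asymp\log\gamma_{B'}\asymp s$. \qed

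\section{Complexity of growth functions}\label{sect:complexity}

The idea is to name a transformation by its number in a list, and never to store a word representing it.

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
Put $A_j=A^{(2^j)}$ and $N_j=\gamma_A(2^j)$. Fix a numbering of the states of $A_0$. The states of $A_{j+1}$ are the classes of pairs of states of $A_j$, two pairs being equivalent if their chains define the same transformation. Number the classes in the order of their lexicographically least members.

A \emph{query of level $j$} asks for $N_j$, or for the transition and output of $A_j$ at a given state and letter. Queries of level $0$ are answered from a fixed table. We describe one procedure that computes the answer to a query of level $j+1$, using $O(\log(2N_j))$ cells of its own and queries of level $j$.

The action of a letter on a pair is found by two queries. Form the directed graph on the $N_j^4$ pairs of pairs, in which an edge feeds the same letter to both pairs. Two pairs are inequivalent exactly when one can reach from them a vertex at which some letter produces different outputs. By the Immerman--Szelepcs\'enyi theorem, the procedure can guess whether two pairs are equivalent and verify its guess within the allowed space.

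With this test, a bounded number of nested loops over pairs suffices to decide whether a pair is least in its class, to count the classes, to find the least member of the class with a given number, and to find the number of the class of a given pair. These operations answer every query of level $j+1$.

Lower queries are answered recursively whenever they are needed, and a failed verification rejects the whole branch. By induction, every answer returned is correct, and some branch returns an answer. At any time at most one call of each level is active. Adding their space bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
Put $b_k=\lceil\log\ball_A(2^k)\rceil$. Then $\log(2^k+1)\le b_k\le b_{k+1}\le2b_k$. Define
\[
a_k=b_0+\sum_{j=0}^kb_j,\qquad s(n)=a_{\lceil\log n\rceil}.
\]
We have $a_{k+1}=2b_0+\sum_{j=0}^kb_{j+1}\le2a_k$, so $s$ is admissible. It is constructible by Theorem~\ref{th:complexity}, applied to $A$ with an identity state adjoined. For $k=\lceil\log n\rceil$ we have
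\[
\log\ball_A(n)\le b_k\le2\log\ball_A(n)+1,\qquad b_k\le a_k\le(k+2)b_k,
\]
which proves the first statement.

If $\ball_A^{\,2}\preceq\ball_A$, Lemma~\ref{lem:stable} gives $d$ such that $b_{j+d}\ge\frac32b_j$ for large $j$. Summing a geometric series gives $a_k=O(b_k)$.
\end{proof}

\section{Growth orders of Mealy automata}\label{sect:orders}

\begin{proof}[Proof of Theorem~\ref{th:orders}]
Each of (2) and (3) implies (1).

Suppose that $\gamma_A\sim f$. By Lemma~\ref{lem:stable} we have $nf(n)\preceq f(n)^2\preceq f(n)$, so $\ball_A\sim f$ by Lemma~\ref{lem:ball}. Corollary~\ref{cor:converse} gives an admissible constructible $s\asymp\log\ball_A$. By Lemma~\ref{lem:stable}, $2^s\sim\ball_A\sim f$. Thus (1) implies (4).

Suppose (4). Then Lemma~\ref{lem:stable} applies to $2^s$, so the automata of Theorem~\ref{th:realization} satisfy $\gamma_B\sim\gamma_{B'}\sim2^s\sim f$. This proves (2) and (3).
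\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
In case (1) put $\theta=\alpha$, $g_k=2^k$ and $s(n)=cn^\alpha$. In case (2) put $\theta=\beta$, $g_k=k$ and $s(n)=(c+\log n)^\beta$. For a large constant $c$ the function $s$ is admissible, and $s(2^k)\asymp g_k^\theta$.

Let $\theta\in\mathcal E$, and fix a small rational $\delta>0$. For large $k$ put $l=\lfloor\log g_k\rfloor$, compute $\theta'$ within $1/\lceil\delta l\rceil$ of $\theta$, and set $a_k=2^{\lfloor\theta'l\rfloor}$. Then $a_k\asymp g_k^\theta$. The space used is $2^{O(\delta l)}$, which is $O(a_k)$ if $\delta$ is small enough. So $s$ is constructible. Theorem~\ref{th:realization}, together with Lemma~\ref{lem:stable} in case (1), gives the automata.

Conversely, suppose that an automaton exists. Then some integer sequence $a_k\asymp g_k^\theta$ is computable in nondeterministic space $g_k^{O(1)}$. In case (1) this follows from Theorem~\ref{th:orders}, because a non-decreasing $s'$ with $2^{s'}\sim\exp(n^\alpha)$ satisfies $s'\asymp n^\alpha$. In case (2) take $a_k=\lceil\log(2\gamma_A(2^k))\rceil$ and use Theorem~\ref{th:complexity}. By Savitch's theorem, $a_k$ is computable in deterministic space $g_k^{O(1)}$.

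Choose a positive integer $C$ with $\bigl|\lfloor\log a_k\rfloor-\theta\log g_k\bigr|\le C$ for all $k\ge1$. Given $t$, take $k$ with $g_k=2^{Ct}$. The number $\lfloor\log a_k\rfloor/(Ct)$ is within $1/t$ of $\theta$ and is computed in space $2^{O(t)}$. Hence $\theta\in\mathcal E$.
\end{proof}

\section{Final remarks}\label{sect:final}

When $f^2\not\preceq f$, a constant factor in the exponent changes the growth order, and Theorem~\ref{th:realization} does not prescribe the order exactly. The next proposition shows that a proof of the implication (4)$\Rightarrow$(1) of Theorem~\ref{th:orders} under the weaker hypothesis $nf(n)\preceq f(n)$ would separate the complexity classes $\mathrm{NL}$ and $\mathrm P$. This already happens on the scale of Theorem~\ref{th:RS}.

\begin{proposition}
If $\mathrm{NL}=\mathrm P$, then there is an admissible constructible function $s\asymp(\log n)^2$ such that $n2^{s(n)}\le2^{s(2n)}$ and $[2^s]$ is not the growth order of any Mealy automaton.
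\end{proposition}

\begin{proof}
Put $s(n)=a_{\lceil\log n\rceil}$, where $a_0=a_1=4$, $a_2=5$ and $a_{k+1}-a_k\in\{k,2k\}$. For any choice of the increments, $s$ is admissible, $s\asymp(\log n)^2$, and $n2^{s(n)}\le2^{s(2n)}$. If $\gamma_A\sim2^s$, then Lemma~\ref{lem:ball} gives
\begin{equation}\label{eq:close}
\log\ball_A(2^k)=a_k+O(k).
\end{equation}

List all automata, each infinitely often, so that the $i$-th one is produced in time polynomial in $i$. Let $A$ be the $i$-th automaton, $i\ge1$, and put $K=2^i$. For $K\le k<2K$ we use either all the smaller or all the larger increments. The two resulting values of $a_{3K/2}$ differ by at least $K^2/2$. Let $h$ be the integer part of their mean.

We decide whether $\ball_A(2^{3K/2})>2^h$ by adjoining an identity state and repeatedly squaring and minimizing, stopping as soon as a minimal automaton has more than $2^h$ states. This takes time $2^{O(K^2)}$. If the inequality holds we use the smaller increments, and otherwise the larger ones. Then
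\[
\bigl|\log\ball_A(2^{3K/2})-a_{3K/2}\bigr|\ge K^2/4-1,
\]
so \eqref{eq:close} fails for every automaton.

The number $a_k$ is computable in time $2^{O(k^2)}$. If $\mathrm{NL}=\mathrm P$, padding the input to length $2^{k^2}$ shows that its bits are computable in nondeterministic space $O(k^2)$. So $s$ is constructible.
\end{proof}

If constant factors in the exponent are ignored, the only gap between Theorem~\ref{th:realization} and Corollary~\ref{cor:converse} is the factor $\log n$. We have not been able to remove it.

\begin{problem}
Is $\log\ball_A$ constructible for every Mealy automaton $A$ that generates an infinite semigroup?
\end{problem}

\end{document}
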